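\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\RG}{\mathbf{R\Gamma}}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bk}{\breve k}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\sHom}{\mathscr H\!om}
\newcommand{\sExt}{\mathscr E\!xt}
\newcommand{\car}{\mathrm{char}\,}
\newcommand{\krn}{\mathrm{Ker}\,}
\newcommand{\img}{\mathrm{Im}\,}
\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\sab}{\mathrm{sab}}

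\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Local duality for complexes of algebraic groups]{Local duality theorems for complexes of commutative algebraic groups and their Cartier duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a non-archimedean local field and let $C$ be a bounded complex of commutative algebraic $k$-groups and Cartier duals of affine ones. We prove that the completed fppf cohomology groups of $C$ are Hausdorff and locally compact, and that they are Pontryagin dual to those of the dual complex in every degree. In particular, the local duality theorem of Harari and Szamuely holds for all generalized $1$-motives, with no restriction on smoothness, connectedness, unipotent parts or characteristic. Over a local function field we also prove that the Weil cohomology of every such complex satisfies a duality in which no completion occurs.
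\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a non-archimedean local field. Harari and Szamuely \cite[Theorem 2.3]{HS} combined Milne--Tate duality for abelian varieties and Tate--Nakayama duality for tori into a duality theorem for Deligne $1$-motives over $k$. In another direction, Rosengarten \cite{Ros} proved local duality for all affine commutative algebraic $k$-groups $L$ and their Cartier duals $L^D=\sHom(L,\Gm)$. Gonz\'alez-Avil\'es \cite[Theorem 0.1]{GA} then treated any commutative algebraic $k$-group $G$ that satisfies the condition
\begin{equation}\tag{$*$}
\text{either $\car k>0$, or the group contains no copy of $\Ga$.}
\end{equation}
Writing $D(G)=\tau_{\leq 0}R\sHom(G,\Gm[1])$, he showed that $H^r(k,G)$ and $H^{1-r}(k,D(G))$ are dual, after a profinite completion or a passage to a Hausdorff quotient.

The natural common generalization of these theorems concerns the (generalized) \emph{$1$-motives}. These are the complexes $M=[K^D\to G]$, in degrees $-1$ and $0$, where $G$ is a commutative algebraic group and $K$ is an affine one. Under $(*)$, the dual of $H^2(k,M)$ is determined in \cite[Theorem 0.2]{GA}, while the duality between degrees $0$ and $1$ is left open. The obstacle is topological. In \cite{GA} the topology of $H^0(k,D(G))$ is defined by pullback from the Pontryagin dual of $H^1(k,G)$, but for a general $M$ neither side comes with a topology. Moreover, the discrete topology placed on $H^2(k,L^D)$ in \cite{GA,Ros} makes some connecting homomorphisms discontinuous \cite[Remark 1.2.3]{Ros}.

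We solve this problem for complexes of any length. An \emph{admissible complex} is a bounded complex $C$ of fppf sheaves on $k$ whose terms have the form $G\oplus L^D$, with $G$ and $L$ commutative algebraic and $L$ affine. The differentials are arbitrary. We say that $C$ satisfies $(*)$ if all these $G$ and $L$ do. Fix an injective resolution $I$ of $\Gm$ and define the \emph{dual} of $C$ by
\begin{equation}\label{dual}
D(C)=\sHom^\bullet\bigl(C,(\tau_{\leq 1}I)[1]\bigr).
\end{equation}
For a $1$-motive this is the truncated dual used in \cite{GA}.

All cohomology groups are topologized by one rule, which is that of Moret-Bailly and \v Cesnavi\v cius \cite{Ces} in the case of $H^1(k,G)$. The \emph{natural topology} of $H^r(k,C)$ is the finest one such that, for every algebraic $k$-scheme $X$ and every $\xi\in H^r(X,C)$, the map $X(k)\to H^r(k,C)$, $x\mapsto x^*\xi$, is continuous. It need not be Hausdorff, as the $1$-motive $[\Z\to\Gm]$ defined by a unit of infinite order shows.

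These topologies come from a complex $\RG(C)$ of condensed abelian groups, which is built from $\Z$, profinite groups and discrete torsion groups. There is an exact \emph{completion} functor on such complexes that replaces $\Z$ by $\widehat\Z$ and leaves the other two kinds of groups unchanged. If $\car k=0$, we first discard the $k$-vector spaces contributed by additive groups, as profinite completion would. The cohomology groups of the completed complex are denoted by $H^r_\wedge(k,C)$; see Definition \ref{hat}. Neither the topology nor the completion refers to a pairing. Our main result is the following.

\begin{theorem}\label{A}
Let $k$ be a non-archimedean local field, let $C$ be an admissible complex over $k$ and let $r\in\Z$. Then $H^r_\wedge(k,C)$ and $H^{1-r}_\wedge(k,D(C))$ are Hausdorff, locally compact, totally disconnected and second countable, and the cup product induces a continuous perfect pairing
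\[
H^r_\wedge(k,C)\times H^{1-r}_\wedge(k,D(C))\to\Q/\Z .
\]
\end{theorem}

For $1$-motives the completed groups can be described in classical terms. If $H$ is an abelian topological group, let $H^\wedge$ be its profinite completion and set $H^c=\varprojlim_n H/nH$, where $H/nH$ has the quotient topology.

\begin{theorem}\label{B}
Let $M=[K^D\to G]$ be any $1$-motive over $k$; condition $(*)$ is not assumed. For $r\geq1$, the groups $H^r(k,M)$ and $H^r(k,D(M))$ are torsion, Hausdorff, locally compact and second countable in their natural topologies. They are discrete for $r=2$ and zero for $r\geq 3$. The cup product induces continuous perfect pairings of Hausdorff and locally compact groups
\begin{enumerate}
\item[(i)] $H^0(k,M)^c\times H^1(k,D(M))\to\Q/\Z$,
\item[(ii)] $H^1(k,M)\times H^0(k,D(M))^c\to\Q/\Z$,
\item[(iii)] $H^{-1}_\wedge(k,M)\times H^2(k,D(M))\to\Q/\Z$,
\item[(iv)] $H^2(k,M)\times H^{-1}_\wedge(k,D(M))\to\Q/\Z$.
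\end{enumerate}
Moreover, $H^{-1}_\wedge(k,M)=\krn[K^D(k)^\wedge\to G(k)^\wedge]$.
\end{theorem}

If we give the groups $H^1$ the discrete topology instead, then (i) and (ii) imply that they are dual to the profinite completions of the groups $H^0$. This is the full generalization of \cite[Theorem 2.3]{HS} asked for in \cite{GA}. The case $M=G$ contains \cite[Theorem 0.1]{GA} (Remark \ref{compare}), and it is sharper even there. For example, if $\car k>0$ then $H^1(k,D(\Ga))$ is the locally compact group $k$, and its dual is $\Ga(k)$ itself.

Completions disappear if we use the Weil cohomology $\RG_W$, defined in Section \ref{weil}.

\begin{theorem}\label{C}
Let $C$ be an admissible complex that satisfies $(*)$; this is no restriction if $\car k>0$. Then the cup product induces isomorphisms in the derived category of condensed abelian groups
\[
\RG_W(D(C))\simeq R\uHom(\RG_W(C),\Z),\qquad \RG_W(C)\simeq R\uHom(\RG_W(D(C)),\Z).
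\]
The second isomorphism fails for $C=\Ga$ if $\car k=0$.
\end{theorem}

For Deligne $1$-motives, Theorem \ref{C} is due, in a different formalism, to Suzuki \cite[\S10]{Suz1}. Artusa \cite{Art} obtained a condensed duality for the individual Weil cohomology groups of Deligne $1$-motives over $p$-adic fields. The use of condensed structures in local duality goes back to these authors. Duality for two-term complexes of tori is studied in \cite{DH}, and for relatively perfect unipotent groups in \cite[\S4]{Suz2}. Over $p$-adic fields, Rivera-Mesas \cite{RM} handles algebraic groups with unipotent parts by working on the smooth site.

Once the cohomology complexes are understood, the duality follows by d\'evissage from the known cases of abelian varieties, tori and $\Ga$. The work lies in two preparatory results. The first computes the cohomology of the non-representable sheaf $\Ga^D$ in families (Proposition \ref{gad}). The second says that the completed cohomology groups are Hausdorff (Theorem \ref{haus}). This is not formal, because in positive characteristic the groups involved are typically neither compact nor discrete. We prove it by showing that vanishing loci of cohomology classes are constructible.

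\section{Preliminaries}

All group schemes are commutative, and $p$ is the residue characteristic of $k$. If $\car k=p$, we write $k=\F_q(\!(t)\!)$. Sheaves and cohomology are taken on a big fppf site that contains all the schemes considered below. We put $E^i(F)=\sExt^i(F,\Gm)$. A \emph{lattice} is the Cartier dual of a torus. An object of a triangulated category is \emph{built from} a class of objects if it is obtained from them by finitely many shifts and cones. For a complex $X$, we write $X/n$ for the cone of multiplication by $n$.

We use two standard facts. If a sheaf $F$ commutes with filtered colimits of rings, then so do the functors $H^r(-,F)$ \cite[VI, 8.7]{SGA4}. This applies to the cohomology sheaves of admissible complexes and their duals. If $G$ is a smooth group over a henselian local ring $R$ with residue field $\kappa$, then $H^r(R,G)=H^r(\kappa,G)$ for $r\geq1$ \cite[Th\'eor\`eme 11.7]{Gro}.

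\begin{proposition}\label{str}
Let $G$ be an algebraic $k$-group, $L$ an affine one and $A$ an abelian variety.
\begin{enumerate}
\item[(i)] $G$ is an extension of an abelian variety by an affine group. It has a largest semiabelian subvariety $G_\sab$, and if $G$ satisfies $(*)$ then $G/G_\sab$ is affine of finite exponent.
\item[(ii)] $L$ is an extension of a unipotent group $U$ by a group of multiplicative type. If $\car k=0$, the extension splits and $U$ is a vector group. In general $U$ has a composition series whose quotients embed in $\Ga$, and every nonzero quotient of $\Ga$ is isomorphic to $\Ga$.
\item[(iii)] $L=L^{DD}$ and $E^1(L^D)=0$. If $L$ satisfies $(*)$, then $E^1(L)=0$.
\item[(iv)] $A^D=E^2(A)=0$ and $E^1(A)=A^\vee$. If $\car k=0$, then $E^1(\Ga)(R)=0$ for every seminormal $k$-algebra $R$.
\item[(v)] If a $1$-motive $M$ satisfies $(*)$, then $\tau_{\leq0}R\sHom(M,\Gm[1])$ is isomorphic to a $1$-motive $M^\diamond$ that satisfies $(*)$. If $M=G$ is an extension of $A$ by $L$, then $M^\diamond=[L^D\to A^\vee]$.
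\end{enumerate}
\end{proposition}
\begin{proof}
For (i), see \cite[Theorem 2.3]{Bri2} and \cite[\S5.6]{Bri1}. For (ii), see \cite[IV, \S\S2--3]{DG}. For (iii) and (v), see \cite[Proposition 5.1, Remark 5.2, Proposition 6.8 and Corollary 6.9]{GA}. For (iv), see \cite[Theorems A, B and C]{RR}.
\end{proof}

We write $H^*$ for the Pontryagin dual of $H$. The duality theorems that we take as known are the following; see \cite[I.2.4, I.3.4 and III.7.8]{Mil} and \cite[Theorems 1.2.1, 1.2.2 and 1.2.4]{Ros}.

\begin{theorem}\label{known}
Give the groups $H^r$ with $r\geq 1$ the discrete topology. The cup product has the following properties.
\begin{enumerate}
\item[(i)] For an abelian variety $A$, it identifies $H^1(k,A^\vee)$ with $A(k)^*$. Also $H^r(k,A)=0$ for $r\geq2$.
\item[(ii)] For a torus $T$ with $Y=T^D$, it identifies $H^2(k,Y)$ with $(T(k)^\wedge)^*$, $H^2(k,T)$ with $(Y(k)^\wedge)^*$, and the finite group $H^1(k,Y)$ with $H^1(k,T)^*$. The higher cohomology groups of $T$ and $Y$ vanish.
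\item[(iii)] If $\car k=p$, it induces a bijection $H^2(k,\Ga^D)\to \Ga(k)^*$.
\end{enumerate}
\end{theorem}

A subset of a topological space is \emph{constructible} if it is a finite union of locally closed sets. The next lemma goes back to Bernstein and Zelevinsky \cite[Appendix]{BZ}. We include a short proof.

\begin{lemma}\label{constr}
Assume that $\car k=p$. If $f\colon Y\to X$ is a morphism of affine algebraic $k$-schemes, then $f(Y(k))$ is constructible in $X(k)$.
\end{lemma}
\begin{proof}
We may assume that $X=\mathbb A^d$, that $Y$ is closed in $X\times\mathbb A^e$ and that $f$ is the projection. Put $X_n=\mathbb A^{dp^n}$, and let $X_{n+1}\to X_n$ be the product of $dp^n$ copies of the map $(a_0,\dots,a_{p-1})\mapsto\sum t^ia_i^p$. This is a homeomorphism on $k$-points, and a bijection on points with values in any extension field with $p$-basis $\{t\}$. Put $Y_n=Y\times_XX_n$ and identify $Y_n(k)$ with $Y(k)$. Call a subset of $Y(k)$ \emph{basic} if it has the form $W(k)$, where $W$ is a locally closed subscheme of some $Y_n$ that is smooth over a locally closed subscheme of $X_n$. Smooth morphisms are open on $k$-points, so the image of a basic set is locally closed. It suffices to cover $Y(k)$ by finitely many basic sets.

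If this is impossible, some ultrafilter on $Y(k)$ contains no basic set. The corresponding ultrapower $\Omega$ of $k$ has $p$-basis $\{t\}$. The identity map of $Y(k)$ defines a point of $Y(\Omega)$, which lifts uniquely to points $y_n=(x_n,z)\in Y_n(\Omega)$. The field $E=\bigcup_nk(x_n)$ satisfies $E=E^p(t)$, and $t\notin \Omega^p$, so $\Omega/E$ is separable. For large $n$, the ideal of relations of $z$ over $E$ is defined over $k(x_n)$. Then $k(x_n)[z]\otimes_{k(x_n)}E=E[z]$ is geometrically reduced, so $k(y_n)/k(x_n)$ is separable. Hence the locus $W$ where the reduced closure of $y_n$ is smooth over that of $x_n$ contains $y_n$. By \L o\'s's theorem, the basic set $W(k)$ belongs to the ultrafilter. This is a contradiction.
\end{proof}

\section{Abelian topological groups}

We view a topological group $H$ as a condensed group \cite{Sch}, namely the functor $S\mapsto C(S,H)$ on extremally disconnected compact spaces. Exactness is tested on each $S$, and the discrete groups form a Serre subcategory. The \emph{underlying space} of a condensed group $H$ is $H(*)$ with the finest topology that makes the maps $S\to H(*)$ given by elements of $H(S)$ continuous. Epimorphisms induce quotient maps of underlying spaces.

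Let $\cL$ be the category of Hausdorff, locally compact, totally disconnected and second countable abelian groups. In this section, profinite groups are understood to lie in $\cL$. A morphism in $\cL$ has its kernel in $\cL$. If its image is closed, then it is strict by the open mapping theorem, and its condensed cokernel lies in $\cL$. In particular, bijective morphisms in $\cL$ are isomorphisms. Further, $\cL$ is a full subcategory of condensed groups that is closed under extensions \cite[Corollary 4.9]{Sch}. If $P$ is profinite and $N$ is discrete, then \cite[Theorem 4.3]{Sch}, applied to the dual of a free resolution of $P^*$, gives
\begin{equation}\label{rhom}
R\uHom(P,N)=P^*\otimes^{\mathbf L}N[-1].
\end{equation}

A group in $\cL$ is \emph{topologically torsion} if it is an extension of a discrete torsion group by a profinite group. Let $\cK_t$ be the category of complexes built from such groups, and let $\cK$ be the category of complexes built from them and $\Z$. With $\Q/\Z$ discrete, put
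\[
X^\dagger=R\uHom(X,\Q/\Z),\qquad \widehat X=X^{\dagger\dagger}.
\]
We call $\widehat X$ the \emph{completion} of $X$. For $X=\Z$ it is the usual group $\widehat\Z$.

\begin{lemma}\label{dag}
If $H$ is topologically torsion, then $H^\dagger=H^*$, which is again topologically torsion. The map $X\to\widehat X$ is an isomorphism for $X\in\cK_t$. For $X\in\cK$, we have $X^\dagger\in\cK_t$, $(\widehat X)^\dagger=X^\dagger$ and $\widehat X/n=X/n$.
\end{lemma}
\begin{proof}
The complex $H^\dagger$ is concentrated in degree $0$. This follows from \eqref{rhom} if $H$ is profinite and from the divisibility of $C(S,\Q/\Z)$ if $H$ is discrete. By \cite[Proposition 4.2]{Sch}, $H^\dagger$ is the group of continuous homomorphisms $H\to\Q/\Z$ with the compact-open topology. This is $H^*$, because $H$ is a union of profinite open subgroups. The other assertions are checked on the generators, using Pontryagin duality.
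\end{proof}

Let $X,X'\in\cK$. We call a pairing $X\otimes^{\mathbf L}X'\to\Q/\Z[-1]$ \emph{perfect} if the induced map $\widehat{X'}\to X^\dagger[-1]$ is an isomorphism. Up to a shift, $\dagger$ takes this map to the one induced by the transposed pairing. Since $\dagger$ is an anti-equivalence of $\cK_t$, the condition is symmetric in $X$ and $X'$.

A \emph{presentation} of $X$ is a distinguished triangle $P\to X\to N\to P[1]$ of bounded complexes in which the groups $H^r(P)$ are profinite and the groups $H^r(N)$ are discrete, countable and of finite rank.

\begin{lemma}\label{pres}
Let $X'\to X\to Z[i]\to X'[1]$ be a distinguished triangle and let $P'\to X'\to N'$ be a presentation. If $Z$ is a countable discrete group of finite rank, then $X$ has a presentation with $P=P'$. If $Z$ is profinite, then $X$ has a presentation in which $P$ is an extension of $U[i]$ by $P'$, for some open subgroup $U$ of $Z$. In particular, every $X\in\cK$ has a presentation.
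\end{lemma}
\begin{proof}
The first case is the octahedral axiom. Let $Z$ be profinite. The colimit of the groups $U^*$, as $U$ runs over the open subgroups of $Z$, is zero. By \eqref{rhom} and induction on the length of $N'$, the composite $Z[i-1]\to X'\to N'$ therefore vanishes on some $U[i-1]$. Thus $U[i-1]\to X'$ factors through $P'$. Let $P$ be the cone of $U[i-1]\to P'$. The $3\times3$ lemma gives a map $P\to X$ whose cone is an extension of $(Z/U)[i]$ by $N'$.
\end{proof}

It follows that, for $X\in\cK$, the group $H^r(X)$ is an extension of a discrete group by a quotient of a profinite group. Its underlying space is a disjoint union of cosets of that quotient, so it is a topological group, though possibly not a Hausdorff one.

A group has \emph{bounded torsion} if its torsion subgroup has finite exponent. This property is stable under subgroups, extensions and quotients by subgroups of finite exponent.

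\begin{proposition}\label{crit}
Let $X\in\cK$. Assume that
\begin{enumerate}
\item[(i)] $X$ has a presentation $P\to X\to N$ in which each $H^r(P)$ is a pro-$p$ group with bounded torsion, and
\item[(ii)] $H^r(X/n)\in\cL$ for all $r$ and all $n\geq1$.
\end{enumerate}
Then every $H^r(\widehat X)$ is a topologically torsion group in $\cL$.
\end{proposition}
\begin{proof}
We first observe that if a pro-$p$ group $H$ has bounded torsion and $H_1$ is a finitely generated $\Z_p$-submodule, then $H/H_1$ has bounded torsion. Indeed, we may assume that $H$ is torsion-free, hence a product of copies of $\Z_p$. Then $H_1$ projects injectively to a finite subproduct, and so does its saturation in $H$. The saturation is thus finitely generated, and $H/H_1$ has finite torsion.

Choose a map $\Lambda=\bigoplus_r\Z^{a_r}[-r]\to N$ whose cone $N_1$ has torsion cohomology. The fibre of $X\to N_1$ is an extension of $\Lambda$ by $P$. Let $P_1$ be its completion. We obtain a triangle $P_1\to\widehat X\to N_1$ and exact sequences
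\[
\widehat\Z^{a_{r-1}}\to H^r(P)\to H^r(P_1)\to\widehat\Z^{a_r}\to H^{r+1}(P).
\]
By the observation, $H^r(P_1)$ is profinite and its torsion is killed by some $n\geq 1$.

Let $\Delta$ be the image of $H^{r-1}(N_1)\to H^r(P_1)$. It is torsion, so it meets $nH^r(P_1)$ trivially. Hence it injects into $H^r(P_1)/n\subset H^r(P_1/n)$, and it lands in the kernel of $H^r(P_1/n)\to H^r(\widehat X/n)=H^r(X/n)$. This kernel is profinite by (ii). It is also discrete, being a quotient of $H^{r-1}(N_1/n)$. Therefore $\Delta$ is finite, and $H^r(\widehat X)$ is an extension of a subgroup of $H^r(N_1)$ by the profinite group $H^r(P_1)/\Delta$.
\end{proof}

\section{The dual of the additive group}

For an $\F_p$-algebra $B$, let $\cW(B)$ be the group of Witt vectors over $B$ whose components are nilpotent and almost all zero. The Artin--Hasse exponential identifies $\Ga^D(B)$ with the subgroup of vectors $(b_n)$ such that $b_n^p=0$ for all $n$ \cite[II, \S2, 2.6 and V, \S4]{DG}.

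Vanishing statements like the following one appear, for the fpqc topology, in the theory of sheared Witt vectors \cite{BMV,Dri,HL}. We prove the version that we need.

\begin{lemma}\label{witt}
If $B$ is an $\F_p$-algebra such that $B_{\rm red}$ is perfect, then $H^q(B,\cW)=0$ for $q\geq1$.
\end{lemma}
\begin{proof}
Call a faithfully flat map $A\to A'$ \emph{good} if the complex
\[
0\to\cW(A)\to\cW(A')\to\cW(A'\otimes_AA')\to\cdots
\]
is exact. If $J\subset A$ is a nil ideal, then $A\to A'$ is good if and only if $A/J\to A'/JA'$ is good. Indeed, the map between the two complexes is surjective. To see that its kernel is exact, we may assume by a filtered colimit that $J$ is nilpotent. The kernel then has a finite filtration whose graded pieces are direct sums of the exact descent complexes of the modules $J^j/J^{j+1}$.

Let $R\to R'$ be faithfully flat with $R$ perfect. The direct perfection $R''$ of $R'$ is faithfully flat over $R$. For every $R$-algebra $A$, the map $A\to A\otimes_RR''$ is good. To see this we may assume that $A$ is reduced. Then $A\otimes_R(R'')^{\otimes b}$ embeds in the perfect ring $A_{\rm perf}\otimes_R(R'')^{\otimes b}$, so the complex is zero. Now consider the double complex $\cW((R')^{\otimes a}\otimes_R(R'')^{\otimes b})$, with $a,b\geq0$. For each $a$ it is exact in the $b$-direction, as we have just seen. For each $b\geq1$ it is exact in the $a$-direction, since the cover acquires a section over $R''$. Hence the row $b=0$ is exact, that is, $R\to R'$ is good. By the first paragraph, every faithfully flat map out of $B$ is good.

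We finish by induction on $q$, for all $B$ at once. A class in $H^q(B,\cW)$ dies on an fppf cover. By repeatedly adjoining $p$-th roots, we enlarge the cover to a filtered colimit $B_\infty$ of fppf covers of $B$ on which Frobenius is surjective. The positive tensor powers of $B_\infty$ over $B$ have perfect reduction. The \v Cech spectral sequence for $B\to B_\infty$ exists by passage to the colimit. By goodness and the induction hypothesis, it shows that $H^q(B,\cW)\to H^q(B_\infty,\cW)$ is injective. So the class is zero.
\end{proof}

Assume that $\car k=p$. For a $k$-algebra $B$, put $B'=B\otimes_kk^{1/p}=B[u]/(u^p-t)$. The map $z\mapsto z^p$ is a ring homomorphism $\rho\colon B'\to B$, and $B$ is called \emph{relatively perfect} if $\rho$ is bijective. For fields, the next result is due to Rosengarten in low degrees \cite[Chapter 2]{Ros}. Our proof is modelled on the Artin--Milne resolution of finite group schemes of height one \cite{AM}.

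\begin{proposition}\label{gad}
Let $R$ be a relatively perfect $k$-algebra. Then $H^r(R,\Ga^D)=0$ for $r\neq2$, and there is an isomorphism $H^2(R,\Ga^D)\simeq R$ that is functorial in $R$.
\end{proposition}
\begin{proof}
Write $\pi_*F$ for the sheaf $B\mapsto F(B')$. The map $\rho$ induces an exact sequence of sheaves on $k$
\[
0\to\pi_*\Ga^D\to\pi_*\cW\xrightarrow{\rho}\cW\to0.
\]
If Frobenius is surjective on $B$, then $B'\simeq B[\epsilon]/(\epsilon^p)$ has perfect reduction. Every $k$-algebra has a filtered colimit of fppf covers on which Frobenius is surjective, so Lemma \ref{witt} gives $R^q\pi_*\cW=0$ for $q\geq1$. Let $\mathcal I$ be an injective resolution of $\cW$ over $\F_p$. Then $\pi_*\mathcal I$ is an injective resolution of $\pi_*\cW$, and $\rho$ extends to a map $\pi_*\mathcal I\to\mathcal I$ that is bijective on sections over $R$. Therefore
\begin{equation}\label{acyc}
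R\Gamma(R,\pi_*\Ga^D)=0 .
\end{equation}

Let $\cA(B)=\bigoplus_{n\geq0}Bx^{p^n}$ be the group of additive polynomials, and view characters of $\Ga$ over $B$ as units of $B[x]$. Let $\partial=d/du$. We claim that the sequence of sheaves
\begin{equation}\label{four}
0\to\Ga^D\to\pi_*\Ga^D\xrightarrow{\chi\mapsto\partial\chi/\chi}\pi_*\cA\xrightarrow{\ \phi\ }\cA\to0,\qquad \phi(g)=g^p+\partial^{p-1}g,
\end{equation}
is exact. We may assume that $t$ is a $p$-th power in $B$, so that $B'=B[\epsilon]/(\epsilon^p)$ and $\partial=d/d\epsilon$. Then $\phi(-\epsilon^{p-1}h)=h$ for $h\in\cA(B)$, so $\phi$ is surjective.

For any $\F_p$-algebra $A$, the homomorphism $f\mapsto\partial f/f$ is a bijection from $1+\epsilon A[\epsilon]/(\epsilon^p)$ onto the set of solutions of $g^p+\partial^{p-1}g=0$ in $A[\epsilon]/(\epsilon^p)$. Indeed, $g=\partial f/f$ is a solution, by Jacobson's formula $(\partial+g)^p=\partial^p+g^p+\partial^{p-1}g$ and the identity $\partial+g=f^{-1}\circ\partial\circ f$. For $g=\sum g_i\epsilon^i$, the equation says that $g_{p-1}=g_0^p$. Finally, $f\mapsto(g_0,\dots,g_{p-2})$ is bijective, as one sees by solving $\partial f\equiv gf \bmod \epsilon^{p-1}$ recursively. Taking $A=B[x]$ and $A=B[x,y]$, we see that $f$ is a character if and only if $g$ is additive. This proves the claim.

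The sheaves $\cA$ and $\pi_*\cA$ are quasi-coherent. By \eqref{acyc} and \eqref{four}, $R\Gamma(R,\Ga^D)$ is the complex $\phi\colon\cA(R')\to\cA(R)$, placed in degrees $1$ and $2$. We have
\[
\phi(zx^{p^n})=\rho(z)x^{p^{n+1}}+(\partial^{p-1}z)x^{p^n},
\]
and $\rho$ is bijective. Looking at leading terms, we conclude that $\phi$ is injective and that $Rx$ maps isomorphically onto its cokernel.
\end{proof}

\begin{proposition}\label{zero}
Assume that $\car k=0$ and let $R$ be a seminormal henselian local $k$-algebra. Then $H^r(R,\Ga^D)=H^r(R,E^1(\Ga))=0$ for all $r$.
\end{proposition}
\begin{proof}
For $r=0$, use that $R$ is reduced and Proposition \ref{str}(iv). For $i=0,1$, the presheaf $\Psi(B)=\Ext^i_B(\Ga,\Gm)$ takes values in $\Q$-vector spaces. If $f\colon\spec B_1\to\spec B$ is finite and locally free of rank $d\geq1$, then $R^1f_*\Gm=0$, so $\Psi(B_1)=\Ext^i_B(\Ga,f_*\Gm)$. The norm thus gives a map $\Psi(B_1)\to\Psi(B)$ that commutes with base change and whose composite with restriction is $d$. Dividing it by $d$, we get a contracting homotopy of the augmented \v Cech complex of $\Psi$ for $f$.

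A finite $R$-algebra is a product of henselian local rings, so such maps $f$ are cofinal among its fppf covers. Hence $\Psi$ agrees with its sheafification $E^i(\Ga)$ on finite $R$-algebras, and Cartan's criterion \cite[Tag 03F9]{SP} gives the vanishing for $r\geq1$.
\end{proof}

\section{Admissible complexes}

The functor $D$ of \eqref{dual} takes a sheaf $F$ to a two-term complex with cohomology $F^D$ and $E^1(F)$. Since $I^0$ is injective, $D$ takes a short exact sequence $0\to F_1\to F_2\to F_3\to0$ to a short exact sequence of complexes whenever $E^1(F_2)\to E^1(F_1)$ is surjective. For a $1$-motive $M$, the cone of $D(M)\to R\sHom(M,\Gm[1])$ has cohomology in degrees $\geq1$, and $D(M)$ has cohomology in degrees $\leq0$ because $E^1(K^D)=0$. Hence $D(M)=\tau_{\leq0}R\sHom(M,\Gm[1])$.

If $\car k=p$, let $\cU$ be the category of complexes built from $\Ga$ and $\Ga^D$. If $\car k=0$, put $\cU=0$. Let $\cD$ be the category of complexes built from $\cU$, tori, lattices and abelian varieties.

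\begin{lemma}\label{dev}
If an admissible complex $C$ satisfies $(*)$, then $C$ and $D(C)$ lie in $\cD$. Affine groups of finite exponent, their Cartier duals, and the complexes $C/n$ with $C\in\cD$ are direct sums of an object of $\cU$ and a complex built from finite \'etale groups.
\end{lemma}
\begin{proof}
We use Proposition \ref{str}. Cartier duality is exact on affine groups that satisfy $(*)$. So, if $\car k=p$, unipotent groups and their duals lie in $\cU$; these duals include the finite $p$-groups of multiplicative type. A group of multiplicative type is the kernel of a surjection of tori. The first assertion follows, and so does the assertion on groups of finite exponent and their duals. For $C/n$, we may assume that $n$ is invertible in $k$ or is a power of $\car k$. Then $C/n$ is built from finite \'etale groups in the first case and lies in $\cU$ in the second, as one checks on the generators of $\cD$.
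\end{proof}

Let $\ell$ be either $k$ or the completion $\bk$ of its maximal unramified extension, and put $\ell_S=C(S,\ell)$. For a bounded complex of sheaves $C$ with injective resolution $\mathcal I$, let $\RG(\ell,C)$ be the complex of condensed groups $S\mapsto\mathcal I(\ell_S)$. Its cohomology groups are
\[
\bH^r(\ell,C)\colon S\mapsto H^r(\ell_S,C).
\]
We drop $\ell$ from the notation when $\ell=k$.

\begin{lemma}\label{gen}
\begin{enumerate}
\item[(i)] If $G$ is a smooth $k$-group, then $\bH^0(\ell,G)$ is the topological group $G(\ell)$, and $\bH^r(\ell,G)$ is the discrete group $H^r(\ell,G)$ for $r\geq1$.
\item[(ii)] If $\car k=p$, then $\RG(\ell,\Ga^D)\simeq\ell[-2]$, functorially in $\ell$.
\item[(iii)] If $\car k=0$, then $\RG(\ell,\Ga^D)=\RG(\ell,D(\Ga))=0$.
\item[(iv)] If $C\in\cD$, then $\RG(C)\in\cK$.
\item[(v)] If $C$ is an admissible complex or the dual of one, then the underlying space of $\bH^r(C)$ is $H^r(k,C)$ with its natural topology.
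\end{enumerate}
\end{lemma}
\begin{proof}
The functor $U\mapsto H^r(\ell_U,C)$ on the clopen subsets of $S$ takes disjoint unions to products, so it defines a sheaf on $S$. Its stalk at $s$ is $H^r(R_s,C)$, where $R_s$ is the ring of germs at $s$ of continuous $\ell$-valued functions. This ring is local with residue field $\ell$, and it is henselian by the continuity of simple roots. It is also seminormal: if $b^2=c^3$, then $b/c$, extended by zero, is a continuous function $a$ with $a^3=b$ and $a^2=c$. A point of $G(R_s)$ factors through an affine open subset, so it is the same as a germ of a continuous map to $G(\ell)$. Now (i) follows on stalks, and (iii) follows from Proposition \ref{zero}.

If $\car k=p$, then $\rho\colon\ell'\to\ell$ is a homeomorphism. So $\ell_S$ is relatively perfect, and Proposition \ref{gad} gives (ii).

For a torus $T$, the group $T(k)$ is the product of a profinite group and a finitely generated free group. For an abelian variety $A$, the group $A(k)$ is profinite. The higher cohomology groups of tori, lattices and abelian varieties are countable and torsion by Theorem \ref{known}. With (i) and (ii), this proves (iv).

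Every class over $k_S$ comes from an affine algebraic $k$-scheme $X$ through a continuous map $S\to X(k)$. Conversely, the topology of the locally compact space $X(k)$ is detected by such maps. This proves (v).
\end{proof}

We now remove the additive groups in characteristic $0$. Let $C$ be admissible, with terms $G^i\oplus(L^i)^D$, and let $V^i\subset G^i$ and $U^i\subset L^i$ be the largest vector subgroups. A smooth group has no nonzero homomorphism to $\Ga^D$. Hence the sheaves $G^i\oplus(L^i/U^i)^D$ form a subcomplex $C_1$ of $C$, and $C/C_1=U^D$ for a complex $U$ of vector groups. The $V^i$ form a subcomplex $V$ of $C_1$. We put $C_0=C_1/V$. If $\car k=p$, we put $C_0=C$. In both cases $C_0$ is admissible and satisfies $(*)$.

\begin{proposition}\label{add}
If $\car k=0$, there are distinguished triangles
\[
V(k)\to\RG(C)\to\RG(C_0),\qquad U(k)[1]\to\RG(D(C))\to\RG(D(C_0)),
\]
and the cup product for $C$ is the pullback of the cup product for $C_0$.
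\end{proposition}
\begin{proof}
The quotient of $G^i$ by a suitable subgroup of multiplicative type is an extension of an abelian variety $A$ by $V^i$. Since $E^2(A)=0$, the map $E^1(G^i)\to E^1(V^i)$ is surjective. Thus $0\to D(C_0)\to D(C_1)\to D(V)\to0$ is exact. By Lemma \ref{gen}(iii), the maps $\RG(C_1)\to\RG(C)$ and $\RG(D(C_0))\to\RG(D(C_1))$ are isomorphisms. The inclusion $C_1\subset C$ is termwise split, and $D(U^D)\simeq U[1]$. This gives the triangles. The last assertion is the functoriality of the cup product for $C\leftarrow C_1\to C_0$.
\end{proof}

In particular, $\RG(C)$ and $\RG(D(C))$ always lie in $\cK$, so the natural topologies are group topologies.

\begin{definition}\label{hat}
For an admissible complex $C$, we let $H^r_\wedge(k,C)$ and $H^r_\wedge(k,D(C))$ be the $r$-th cohomology groups of the completions of $\RG(C_0)$ and $\RG(D(C_0))$, respectively.
\end{definition}

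At this stage these are only condensed groups.

\section{The Hausdorff property}

\begin{proposition}\label{tors}
If $C\in\cU$, then $\bH^r(C)\in\cL$ for every $r$.
\end{proposition}
\begin{proof}
We may assume that $\car k=p$. For any set $Z$, the product ring $k^Z$ is relatively perfect. By Proposition \ref{gad} and the five lemma,
\begin{equation}\label{prod}
H^r(k^Z,C)=H^r(k,C)^Z\qquad(C\in\cU).
\end{equation}

We claim that, for $C\in\cU$ and $\eta\in H^r(k_S,C)$, the set of points of $S$ at which $\eta$ vanishes is constructible. The class $\eta$ comes from a class $\eta_0\in H^r(B,C)$, where $B\subset k_S$ is a finitely generated $k$-algebra. Put $X=\spec B$ and $Z=\{x\in X(k):x^*\eta_0=0\}$. Since $S\to X(k)$ is continuous, it suffices to show that $Z$ is constructible. By \eqref{prod}, $\eta_0$ dies in the $B$-algebra $k^Z$. It therefore dies in a finitely generated $B$-subalgebra $B_1$ of $k^Z$. The image of $(\spec B_1)(k)\to X(k)$ is then contained in $Z$, and the projections $k^Z\to k$ show that it contains $Z$. Lemma \ref{constr} now proves the claim.

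The proposition holds for $\Ga$ and $\Ga^D$ by Lemma \ref{gen}. Let $C_1\to C_2\to C_3$ be a distinguished triangle in $\cU$, and assume that the proposition holds for $C_1$ and $C_2$. Since $\cL$ is closed under extensions, it suffices to show that each map $f\colon H^r(k,C_1)\to H^r(k,C_2)$ has closed image.

Let $H$ be the intersection of $\img f$ with a compact open subgroup of $H^r(k,C_2)$, and let $\overline H$ be its closure. Choose a continuous surjection $S\to\overline H$ with $S$ extremally disconnected. It is given by a class in $H^r(k_S,C_2)$. The preimage of $H$ in $S$ is the vanishing locus of the image of this class in $H^r(k_S,C_3)$, so it is constructible.

By Zorn's lemma, there is a minimal closed subset $S_0\subset S$ that maps onto $\overline H$. By minimality, every nonempty open subset of $S_0$ contains the preimage in $S_0$ of a nonempty open subset of $\overline H$. Hence the preimage of $H$ in $S_0$ is dense. Being constructible, it contains a nonempty open set. It follows that $H$ contains a nonempty open subset of $\overline H$. So $H$ is an open subgroup of $\overline H$, and $H=\overline H$. Thus $\img f$ is locally closed, and therefore closed.
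\end{proof}

Together with Lemmas \ref{dev} and \ref{gen}(i), this gives the following.

\begin{corollary}\label{modn}
If $C\in\cD$ and $n\geq1$, then $\bH^r(C/n)\in\cL$ for every $r$.
\end{corollary}

\begin{lemma}\label{sab}
If $\Sigma$ is a bounded complex of semiabelian varieties, then $\RG(\Sigma)$ has a presentation in which each $H^r(P)$ is a pro-$p$ group with bounded torsion.
\end{lemma}
\begin{proof}
Sufficiently small compact open subgroups of $\Sigma^i(k)$ are pro-$p$. By descending induction on $i$, choose such subgroups $P^i$ with $d(P^i)\subset P^{i+1}$. The groups $\Sigma^i(k)/P^i$ are finitely generated, and the higher cohomology groups of $\Sigma^i$ are countable and torsion. By Lemma \ref{gen}(i), the map $P\to\RG(\Sigma)$ is part of a presentation. It remains to show that $P^r/d(P^{r-1})$ has bounded torsion.

Let $Z$ and $B$ be the kernel and the image of $d\colon\Sigma^{r-1}\to\Sigma^r$. The group $P^r/(P^r\cap B(k))$ is a pro-$p$ subgroup of $(\Sigma^r/B)(k)$. Its $p$-torsion is finite because $\Sigma^r/B$ is semiabelian, and it has no nonzero divisible subgroup. Hence its torsion subgroup is finite.

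Next put $B_1=\Sigma^{r-1}/Z_\sab$. The kernel of $B_1\to B$ is killed by some $m\geq1$, so there is a map $\beta\colon B\to B_1$ whose composite with $B_1\to B$ is $m$. Since $\Sigma^{r-1}\to B_1$ is smooth, the image of $P^{r-1}$ in $B_1(k)$ is open. Its preimage under $\beta$ meets the compact group $P^r\cap B(k)$ in a subgroup of finite index. Therefore $(P^r\cap B(k))/d(P^{r-1})$ has finite exponent, and the lemma follows.
\end{proof}

\begin{theorem}\label{haus}
For every admissible complex $C$ and every $r$, $H^r_\wedge(k,C)$ is a topologically torsion group in $\cL$.
\end{theorem}
\begin{proof}
We may assume that $C=C_0$. Put $\Sigma^i=G^i_\sab$. The sheaf $C^i/\Sigma^i$ is an extension of a lattice by the direct sum of an affine group of finite exponent and the dual of such a group. A semiabelian variety is connected and divisible, so it has no nonzero map to $C^i/\Sigma^i$. Hence the $\Sigma^i$ form a subcomplex $\Sigma$ of $C$.

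By Lemma \ref{dev}, $C/\Sigma$ is built from $\cU$, finite \'etale groups and lattices. By Lemma \ref{gen}, $\RG(C/\Sigma)$ is built from profinite groups of exponent $p$ and countable discrete groups of finite rank. Thus $\RG(C)$ is obtained from $\RG(\Sigma)$ by finitely many extensions with shifts of such groups as quotients. Lemmas \ref{sab} and \ref{pres} show that $\RG(C)$ satisfies condition (i) of Proposition \ref{crit}. Condition (ii) is Corollary \ref{modn}.
\end{proof}

\section{The local duality theorems}

By Lemma \ref{gen}(i) and local class field theory, $\tau_{\geq1}\RG(\Gm)=\Q/\Z[-2]$. Evaluation and the cup product therefore give a pairing
\begin{equation}\label{cup}
\RG(C)\otimes^{\mathbf L}\RG(D(C))\to\RG(\Gm)[1]\to\Q/\Z[-1].
\end{equation}
It is functorial in $C$, and it is compatible with the triangles attached to any short exact sequence of complexes that remains exact under $D$.

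\begin{proposition}\label{perf}
If an admissible complex $C$ satisfies $(*)$, then \eqref{cup} is perfect.
\end{proposition}
\begin{proof}
First let $C$ be an abelian variety, a torus, or $\Ga$ in characteristic $p$. Then $D(C)$ is $C^\vee$ in the first case and $C^D[1]$ in the others. By Lemma \ref{gen}, each cohomology group of $\RG(C)$ and $\RG(D(C))$ is the product of a topologically torsion group and a finitely generated free group. By Lemma \ref{dag}, completion and $\dagger$ can therefore be computed one cohomology group at a time. The resulting maps are morphisms in $\cL$, and they are bijective by Theorem \ref{known}. Hence they are isomorphisms.

Let $0\to G_1\to G_2\to G_3\to0$ be an exact sequence of algebraic groups that satisfy $(*)$, with $G_1$ affine. It remains exact under $D$ because $E^1(G_1)=0$. So if the proposition holds for two of its terms, it holds for the third. By Proposition \ref{str}, we obtain it in turn for groups of multiplicative type, for unipotent groups in characteristic $p$, for affine groups $L$, and for all algebraic groups. Since $D(L^D)=L[1]$, the pairing for $L^D$ is, up to shift and sign, the transpose of the pairing for $L$. So it is perfect. The general case follows from the stupid filtration of $C$, which is termwise split.
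\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $C=C_0$. Put $X=\RG(C)$. By Proposition \ref{perf}, Lemma \ref{dag} and Theorem \ref{haus},
\[
H^{1-r}_\wedge(k,D(C))\simeq H^{-r}(X^\dagger)=H^{-r}\bigl((\widehat X)^\dagger\bigr)=H^r(\widehat X)^*=H^r_\wedge(k,C)^*.
\]
Thus both groups are topologically torsion groups in $\cL$, and the cup product is identified with the evaluation pairing between a group and its dual. That pairing is perfect and locally constant.
\end{proof}

\begin{lemma}\label{mot}
Let $M=[K^D\to G]$ be a $1$-motive that satisfies $(*)$.
\begin{enumerate}
\item[(i)] For $r\geq1$, the map $\bH^r(M)\to H^r_\wedge(k,M)$ is an isomorphism, and $H^r(k,M)$ is torsion.
\item[(ii)] $H^r_\wedge(k,M)=0$ for $r<-1$.
\item[(iii)] $H^0_\wedge(k,M)=H^0(k,M)^c$.
\item[(iv)] $H^{-1}_\wedge(k,M)=\krn[K^D(k)^\wedge\to G(k)^\wedge]$.
\end{enumerate}
\end{lemma}
\begin{proof}
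For $C\in\cD$, let $\mathbf E(C)$ be the cone of the map from $\RG(C)$ to its completion. If $C$ is a torus or a lattice, this map is an isomorphism on cohomology in positive degrees, and $\mathbf E(C)$ has the form $(\widehat\Z/\Z)^a$. Let $T\subset G$ and $T_1\subset K$ be the largest subtori. The sheaves $G/T$ and $(K/T_1)^D$ are built from abelian varieties, affine groups of finite exponent and duals of the latter. So $\mathbf E$ vanishes on them. Hence $\mathbf E(G)=\mathbf E(T)$ and $\mathbf E(K^D)=\mathbf E(T_1^D)$ are concentrated in degree $0$. This gives (ii), and also $H^{-1}_\wedge(k,G)=0$.

Further, $\mathbf E(M/T)=\mathbf E(K^D)[1]$. So the completion map for $M/T$ is surjective in degree $0$ and bijective in positive degrees. The five lemma for $T\to M\to M/T$ now gives the isomorphism in (i). The sheaves $G$ and $K^D$ are extensions of smooth groups and sheaves of finite exponent, so their higher cohomology is torsion. This completes the proof of (i).

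For (iii), put $X=\RG(M)$ and $\Theta=H^0(X^\dagger)$, so that $H^0_\wedge(k,M)=\Theta^*$. By Proposition \ref{perf} and by (i) for $M^\diamond$, $\Theta$ is a torsion group in $\cL$. By Baire's theorem, $\Theta[n]$ is open for sufficiently divisible $n$. Hence $\Theta^*=\varprojlim\Theta[n]^*$ as topological groups. By (i) and Theorem \ref{haus}, the complex $(\tau_{\geq1}X)^\dagger$ is concentrated in negative degrees. Thus $\Theta=\uHom(\bH^0(M),\Q/\Z)$. The group
\[
\bH^0(M)/n\bH^0(M)=\krn[\bH^0(M/n)\to\bH^1(M)]
\]
lies in $\cL$ by (i) and Corollary \ref{modn}, so it equals $\Theta[n]^*$. Its underlying space is $H^0(k,M)/nH^0(k,M)$ with the quotient topology, by Lemma \ref{gen}(v). This proves (iii).

For (iv), note that $K/T_1$ has a filtration whose quotients are finite or isomorphic to $\Ga$. So $\bH^0((K/T_1)^D)$ is finite. It follows that $\bH^0(K^D)$ is the discrete group $K^D(k)$, and that its map to $T_1^D(k)$ has finite kernel and cokernel. As $\mathbf E(K^D)=\mathbf E(T_1^D)$, the complex $\tau_{\geq1}\RG(K^D)$ equals its completion. Hence $H^0_\wedge(k,K^D)=K^D(k)^\wedge$. By (iii) for $G$, we get $H^{-1}_\wedge(k,M)=\krn[K^D(k)^\wedge\to G(k)^c]$. Finally, $G(k)^c\to G(k)^\wedge$ is injective, because continuous characters separate the points of each $G(k)/nG(k)$ and have finite order.
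\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume first that $M$ satisfies $(*)$. Then $D(M)\simeq M^\diamond$, and we apply Theorem \ref{A} together with Lemma \ref{mot} for $M$ and $M^\diamond$. This gives the four pairings and the properties of the groups in positive degrees. In particular, the groups $H^2$ are dual to profinite groups, and the groups $H^r$ with $r\geq3$ are dual to zero.

In general $M_0$ is a $1$-motive that satisfies $(*)$, and the first terms of both triangles in Proposition \ref{add} are $k$-vector spaces in degree $0$. So the maps $\bH^r(M)\to\bH^r(M_0)$ and $\bH^r(D(M))\to\bH^r(D(M_0))$ are isomorphisms for $r\geq1$, and are epimorphisms with divisible kernels for $r=0$. The groups $K^D(k)^\wedge$ and $G(k)^\wedge$ are also unchanged on passing to $M_0$. Hence all the groups and pairings in the statement are the same for $M$ as for $M_0$.
\end{proof}

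\begin{remark}\label{compare}
Let $M=G$ satisfy $(*)$. Parts (i) and (iv) of Theorem \ref{B} give parts (i) and (iii) of \cite[Theorem 0.1]{GA}. Since $D(G)\simeq[L^D\to A^\vee]$, the proof of Lemma \ref{mot} gives an exact sequence
\[
(\widehat\Z/\Z)^a\to\bH^0(D(G))\to H^0_\wedge(k,D(G))\to0 .
\]
The underlying space of $\widehat\Z/\Z$ is indiscrete, so $H^0_\wedge(k,D(G))$ is the largest Hausdorff quotient of $H^0(k,D(G))$. This recovers the remaining part of that theorem. It also shows that the topology defined in \cite{GA} by means of the pairing is the natural one.
\end{remark}

\section{Duality without completion}\label{weil}

Let $\varphi$ be the Frobenius automorphism of $\bk/k$. If $\varphi$ acts on a complex $X$, write $X^{h\varphi}$ for the mapping fibre of $1-\varphi$. The \emph{Weil cohomology} of $C$ is
\[
\RG_W(C)=\RG(\bk,C)^{h\varphi}.
\]
There is a natural map $w_C\colon\RG(C)\to\RG_W(C)$ that is compatible with cup products.

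Let $G$ be an abelian variety or a torus, let $\cG^0$ be the identity component of its N\'eron model over $\cO_k$, and put $\Phi=G(\bk)/\cG^0(\cO_{\bk})$. The discrete group $\Phi$ is finite for an abelian variety. For a torus it is finitely generated, and the valuation identifies $G^D(\bk)$ with $\Hom(\Phi,\Z)$ \cite{Xar}. The group $C(S,\cG^0(\cO_{\bk}))$ is complete for the congruence filtration. Its graded pieces are groups of locally constant functions with values in the $\overline\F_p$-points of smooth connected groups over the residue field. By Lang's theorem and successive approximation, $1-\varphi$ is surjective on it. We obtain a distinguished triangle
\begin{equation}\label{lang}
\cG^0(\cO_k)\to G(\bk)^{h\varphi}\to\Phi^{h\varphi}.
\end{equation}
A torus has no higher cohomology over $\bk$ \cite[X, \S7]{Ser}, so for a torus the middle term is $\RG_W(G)$. In particular, $\tau_{\geq1}\RG_W(\Gm)=\Z[-1]$. This defines the cup product pairing
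\begin{equation}\label{wcup}
\RG_W(C)\otimes^{\mathbf L}\RG_W(D(C))\to\Z .
\end{equation}

\begin{lemma}\label{wiso}
The map $w_C$ is an isomorphism if $C$ is built from $\cU$, finite \'etale groups and abelian varieties. The cone of $w_{\Gm}$ has discrete and uniquely divisible cohomology.
\end{lemma}
\begin{proof}
In characteristic $p$, the map $1-\varphi\colon\bk\to\bk$ has kernel $k$ and a continuous section, defined coefficientwise. By Lemma \ref{gen}, this settles $\Ga$ and $\Ga^D$. For a finite \'etale group, both sides have discrete cohomology. The absolute Galois group of $\bk$ is the inertia group of $k$, and $\Z$ and $\widehat\Z$ have the same cohomology on discrete torsion $\widehat\Z$-modules. So $w_C$ is an isomorphism in this case too.

By Lemma \ref{dev}, the cone of $w_C$ now has uniquely divisible cohomology for every $C\in\cD$. If $C$ is $\Gm$ or an abelian variety, then $w_C$ is an isomorphism in degree $0$. In positive degrees both sides are discrete, by \eqref{lang} and Lemma \ref{gen}(i). For an abelian variety they are also torsion, so the cone vanishes.
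\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $X^\star=R\uHom(X,\Z)$. If $X\in\cK_t$ and $N$ is a discrete $\Q$-vector space, then $R\uHom(X,N)=0$. This is \eqref{rhom} for profinite groups and is clear for discrete torsion groups. Hence $X^\star\simeq X^\dagger[-1]$ on $\cK_t$, and $X\to X^{\star\star}$ is an isomorphism for every $X\in\cK$. So if $\RG_W(C)\in\cK$ and the map
\[
\gamma_C\colon\RG_W(D(C))\to\RG_W(C)^\star
\]
is an isomorphism, then $\RG_W(D(C))\in\cK$ and the transposed map is an isomorphism too. By the d\'evissage in the proof of Proposition \ref{perf}, it suffices to check these two conditions for abelian varieties, for tori, and for $\Ga$ in characteristic $p$.

Let $C$ be an abelian variety or an affine group of finite exponent. By Lemma \ref{wiso}, the maps $w_C$ and $w_{D(C)}$ are isomorphisms between objects of $\cK_t$. The pairing \eqref{wcup} is the composite of \eqref{cup} with the map $\Q/\Z[-1]\to\Z$ induced by $w_{\Gm}$. The cone of this map is built from discrete $\Q$-vector spaces. Thus $\gamma_C$ is an isomorphism by Proposition \ref{perf}.

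Now let $C=T$ be a torus and put $Y=T^D$. By \eqref{lang}, $\RG_W(T)\in\cK$. The source and the target of $\gamma_T$ have discrete cohomology, by Lemma \ref{gen}(i), \eqref{lang} and \eqref{rhom}. The cone of $\gamma_T$ has uniquely divisible cohomology, by the case of the finite groups $T[n]$. So it suffices to show that $\gamma_T\otimes\Q$ is an isomorphism. The maps $Y(\bk)^{h\varphi}\to\RG_W(Y)$ and $(\Phi^{h\varphi})^\star\to\RG_W(T)^\star$ have cones with torsion cohomology. Hence $\gamma_T\otimes\Q$ is the rationalization of the map
\[
Y(\bk)^{h\varphi}[1]\to(\Phi^{h\varphi})^\star
\]
induced by the valuation pairing $Y(\bk)\times\Phi\to\Z$. That pairing is $\varphi$-invariant and rationally perfect, so this map is rationally an isomorphism of two-term complexes.

Finally, if $\car k=0$, then $\RG_W(D(\Ga))=0$ by Lemma \ref{gen}(iii), whereas $H^0(\RG_W(\Ga))=k$.
\end{proof}

\end{document}
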